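\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Prescribed leaves in minimal hyperbolic foliations]{Prescribed leaves in minimal hyperbolic foliations from two rotations and one circle map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R30}

\begin{abstract}
Gusm\~ao and Meni\~no Cot\'on proved that any countable family of noncompact oriented surfaces without isolated planar ends occurs among the leaves of a minimal hyperbolic foliation of a closed $3$-manifold whose generic leaf is a Cantor tree. We give a short proof, in which the foliation is the suspension of two rotations and one further circle diffeomorphism over the surface of genus two. Our examples are transversely real analytic, whereas the original ones are $C^\infty$. The same suspension gives a direct proof of their second theorem, in which the generic leaf has infinite genus.
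\end{abstract}

\maketitle

\section{Introduction}

Cantwell and Conlon \cite{CC1} showed that no surface is excluded, by its topology alone, from being a leaf of a codimension one foliation of a compact $3$-manifold. The situation is more rigid for foliations that are \emph{minimal} (all leaves are dense) and \emph{hyperbolic} (there is a leafwise metric of curvature $-1$). Such a foliation has a \emph{generic leaf}: the leaves in some residual saturated set are all homeomorphic \cite{CC2}. The topology of this leaf restricts that of all the others.

Three generic leaves will concern us. The \emph{Cantor tree} is the complement of a Cantor set in the sphere. The \emph{Cantor tree with handles} has a Cantor set of ends, all nonplanar. The \emph{Loch Ness monster} is the plane with infinitely many handles. Surfaces are assumed to be connected.

\begin{defn}
A noncompact oriented surface without boundary satisfies \emph{Condition} $(\star)$ if it has no isolated planar end. It satisfies \emph{Condition} $(\star\star)$ if it has no planar end at all.
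\end{defn}

All leaves satisfy $(\star)$ when the generic leaf is a Cantor tree, and all satisfy $(\star\star)$ when it has positive genus \cite{ADMV,AB}. For laminations with Cantor transversals there is no other obstruction in these three cases, by the work of \'Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} and of \'Alvarez and Brum \cite{AB}. In codimension one, Gusm\~ao and Meni\~no Cot\'on realized arbitrary countable families of admissible surfaces, first with the plane as generic leaf \cite{GM1} and then with each of the three surfaces above \cite{GM2}.

We give a simpler proof of the two theorems of \cite{GM2}, in the following form. Here $B_g$ denotes the closed oriented surface of genus $g$.

\begin{thmA}\label{t:1}
Let $S_1,S_2,\dots$ be surfaces satisfying Condition $(\star)$. Then $B_2\times S^1$ carries a transversely real analytic minimal hyperbolic foliation in which every $S_n$ is homeomorphic to a leaf and all but countably many leaves are Cantor trees.
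\end{thmA}

\begin{thmA}\label{t:2}
Let $S_1,S_2,\dots$ be surfaces satisfying Condition $(\star\star)$. There are minimal hyperbolic foliations $\FF_1$ of $B_3\times S^1$ and $\FF_2$ of $B_2\times S^1$, each having a leaf homeomorphic to every $S_n$, such that:
\begin{itemize}
\item $\FF_1$ is transversely real analytic and its generic leaf is the Cantor tree with handles;
\item $\FF_2$ is transversely bi-Lipschitz and its generic leaf is the Loch Ness monster.
\end{itemize}
\end{thmA}

In \cite{GM2} the foliation of Theorem~\ref{t:1} and the foliation $\FF_1$ are transversely $C^\infty$, and the analytic case is left open.

We keep the plan of \cite{GM2}: assemble the leaves from planes with infinitely many holes, and choose a transverse gluing map by a back-and-forth induction. The idea of including a Cantor tree among the prescribed leaves also comes from there, and the surgery producing $\FF_1$ is the one used in \cite{AB,GM2}. The simplifications are the following.

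First, we glue one foliated block to itself, rather than two blocks to each other. The planes then need not be sorted into two families, and a suitable decomposition of a surface can be read off from a compact exhaustion. This replaces the coding by colored binary trees and its case analysis. Second, the holes are not labelled in advance, so the induction reduces to two moves, both given by one formula. Third, the foliation is a suspension containing an irrational rotation. It is therefore minimal and hyperbolic from the start, and its generic leaf is found by counting fixed points. Finally, the Loch Ness case is deduced in \cite{GM2} from the main theorem of \cite{GM1}, while here it follows from a piecewise affine version of the same induction.

Our formula adds a small multiple of a trigonometric polynomial vanishing at the points already treated. This is the classical method for interpolating between countable dense sets, associated with St\"ackel \cite{St} and Franklin \cite{Fr}. See \cite{Ga} for its history and \cite{CCL} for a version involving a partition into dense sets. We prove the form that we need. Apart from elementary facts on surfaces and suspensions, the only result we quote is the classification of noncompact surfaces, and only for Theorem~\ref{t:2}.

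The paper has four further sections.
\begin{itemize}
\item Section~\ref{s:surfaces} describes the surfaces satisfying $(\star)$ by graphs.
\item Section~\ref{s:gluings} associates a foliation and a graph with a circle map, and shows how to prescribe part of that graph.
\item Section~\ref{s:proofs} proves the two theorems.
\item Section~\ref{s:final} comments on the regularity.
\end{itemize}

\section{Surfaces satisfying $(\star)$ as graphs of planes}\label{s:surfaces}

A \emph{perforated plane} is an oriented surface obtained from $\R^2$ by deleting the interiors of an infinite, locally finite family of disjoint smooth closed disks. Its boundary circles are called \emph{holes}. The following standard fact is stated without proof in \cite{GM2}.

\begin{lemma}\label{l:holes}
Every bijection $\tau$ between the holes of two perforated planes $P,P'$ is induced by an orientation preserving homeomorphism $P\to P'$.
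\end{lemma}

\begin{proof}
Call a \emph{window} the part of a perforated plane that lies in a smooth closed disk of $\R^2$ whose boundary misses the deleted disks. Every compact set lies in the interior of a window.

Suppose that $h\colon K\to K'$ is an orientation preserving homeomorphism between windows that agrees with $\tau$; to begin, take two disks without holes. Let $L$ be a window containing $K$ in its interior. Join $K'$ by disjoint arcs to the finitely many circles $\tau(C)$, where $C$ is a hole of $L$ not in $K$. A regular neighborhood of the union of $K'$, these arcs and these circles is a window $L'$. The closures of $L\setminus K$ and $L'\setminus K'$ are compact planar surfaces with equally many boundary circles, so $h$ extends to a homeomorphism $L\to L'$ that agrees with $\tau$. Extending $h$ and $h^{-1}$ alternately, we exhaust both $P$ and $P'$.
\end{proof}

Graphs may have loops and multiple edges. Isomorphisms of graphs ignore any orientation of the edges.

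\begin{defn}
Let $\Gamma$ be a connected graph in which every vertex has countably infinite degree. For each vertex $v$ take a perforated plane $P_v$, with its holes indexed by the half-edges at $v$. For each edge, glue the two corresponding holes by an orientation reversing homeomorphism. The resulting oriented surface is denoted by $S(\Gamma)$.
\end{defn}

Any two such gluing homeomorphisms are isotopic. Hence, by Lemma~\ref{l:holes}, the homeomorphism type of $S(\Gamma)$ depends only on $\Gamma$.

\begin{prop}\label{p:cut}
Every surface $S$ satisfying Condition $(\star)$ is homeomorphic to some $S(\Gamma)$.
\end{prop}

\begin{proof}
Exhaust $S$ by compact connected subsurfaces $K_0,K_1,\dots$, each in the interior of the next, such that no component of $S\setminus K_n$ is relatively compact. The \emph{pieces of level $n$} are the components of the closure of $K_n\setminus K_{n-1}$, where $K_{-1}=\emptyset$. Every piece $Y$ of level $n$ has a boundary circle in $\partial K_n$. Choose one and call it the \emph{exit} of $Y$. It leads to a piece $Y^+$ of level $n+1$.

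Cut $S$ along all the circles of the $\partial K_n$ that are not exits. Also cut each piece along finitely many interior circles, so that it becomes planar and stays connected. Altogether we have cut along a locally finite family of disjoint circles, and it suffices to show that every resulting component $P$ is a perforated plane.

Two pieces lie in the same component exactly when their sequences $Y,Y^+,Y^{++},\dots$ merge. Fix one such sequence $Y_1,Y_2,\dots$ in $P$, and let $R_k\subset P$ be the union of the pieces whose sequence passes through $Y_k$. The $R_k$ exhaust $P$. Each consists of finitely many planar pieces glued in the pattern of a tree, so it is compact, connected and planar. Its only boundary circle not in $\partial P$ is the exit of $Y_k$. Capping the circles of $\partial P$ with disks therefore gives an increasing union of closed disks, each in the interior of the next, which is a plane.

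Thus $P$ is a plane with a locally finite family of holes. If this family were finite, the outside of a large circle in $P$ would be an annular neighborhood of an isolated planar end of $S$, contrary to $(\star)$.
\end{proof}

For Theorem~\ref{t:2} we need the following case of the classification of noncompact surfaces.

\begin{prop}[\cite{Ke,Ri}]\label{p:class}
Two surfaces satisfying Condition $(\star\star)$ are homeomorphic if their spaces of ends are homeomorphic.
\end{prop}

To \emph{add handles} to a surface is to replace each member of a locally finite family of disjoint closed disks by a one-holed torus.

\begin{lemma}\label{l:handles}
\leavevmode
\begin{enumerate}
\item Adding handles to a surface satisfying $(\star\star)$ does not change its homeomorphism type.
\item Adding handles that accumulate at every end turns a Cantor tree into a Cantor tree with handles.
\item Adding countably many loops to $\Gamma$ amounts to adding handles to $S(\Gamma)$. If $\Gamma$ has only one vertex, then $S(\Gamma)$ is the Loch Ness monster.
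\end{enumerate}
\end{lemma}

\begin{proof}
An exhaustion whose boundary circles avoid the disks shows that adding handles preserves the space of ends. Nonplanar ends stay nonplanar, and the ends at which the disks accumulate become nonplanar. So (1) and (2) follow from Proposition~\ref{p:class}.

For (3), choose a locally finite family of disjoint disks in the interior of $P_v$, one for each new loop at $v$, and make the two holes of that loop inside its disk. Gluing these holes turns the disk into a one-holed torus. The same construction, starting from a plane without holes, gives the last assertion.
\end{proof}

\section{Transverse gluing of a single block}\label{s:gluings}

Let $S^1=\R/\Z$, and let $G\subset S^1$ be the subgroup generated by $\alpha=\sqrt2$ and $\beta=\sqrt3$. It is dense and isomorphic to $\Z^2$, and it acts on $S^1$ by rotations. Write $[x]=x+G$.

Let $Q=[0,1]^2$, and foliate $Q\times S^1$ by the squares $Q\times\{x\}$. The identifications
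\[
(1,s,x)\sim(0,s,x+\alpha),\qquad (s,1,x)\sim(s,0,x+\beta)
\]
give a linear foliation of the $3$-torus. Its leaves are planes, one for each coset of $G$, tiled by the squares $Q\times\{x\}$ with $x$ in that coset. Fix disjoint round disks $D^+,D^-$ in the interior of $Q$, and delete the interiors of $D^\pm\times S^1$. Every leaf of the resulting block is a perforated plane, whose holes are the circles $\partial D^\pm\times\{x\}$ with $x$ in the corresponding coset.

\begin{defn}
Let $f$ be an orientation preserving homeomorphism of $S^1$, and fix a diffeomorphism $\iota\colon\partial D^+\to\partial D^-$ reversing the boundary orientations. The foliation $\FF_f$ is obtained by gluing the two boundary tori of the block by $(q,x)\mapsto(\iota(q),f(x))$. The graph $\Gamma_f$ has the cosets of $G$ as vertices and has, for each $x\in S^1$, one edge from $[x]$ to $[f(x)]$.
\end{defn}

The edge $x$ records that the hole $\partial D^+\times\{x\}$ is glued to $\partial D^-\times\{f(x)\}$. Therefore:
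\begin{equation}\label{e:leaves}
\text{the leaves of $\FF_f$ are the surfaces $S(\Gamma)$, for $\Gamma$ a component of $\Gamma_f$.}
\end{equation}

The projection to $Q$ exhibits $\FF_f$ as a foliated circle bundle over a torus with a tube attached, that is, over $B_2$. In other words, $\FF_f$ is a suspension, and its holonomy group is generated by $G$ and $f$. It is minimal because $G$ is dense. It is hyperbolic because a hyperbolic metric on $B_2$ lifts to the leaves. It is transversely analytic if $f$ is an analytic diffeomorphism, and transversely bi-Lipschitz if $f$ is bi-Lipschitz. Deforming $\alpha,\beta$ to $0$ and $f$ to the identity shows that the ambient manifold is $B_2\times S^1$.

It remains to choose $f$.

\begin{prop}\label{p:analytic}
Let $\Gamma$ be a countable graph, not necessarily connected, in which every vertex has infinite degree. There is an orientation preserving analytic diffeomorphism $f$ of $S^1$ such that $\Gamma$ is isomorphic to a union of components of $\Gamma_f$.
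\end{prop}

\begin{proof}
Assign distinct cosets $X_v$ of $G$ to the vertices $v$ of $\Gamma$. Enumerate their union as $X=\{z_1,z_2,\dots\}$, and the edges of $\Gamma$ as $e_1,e_2,\dots$. It suffices to find $f$ with $f(X)=X$, together with a bijection $e\mapsto x_e$ from the edges onto $X$, such that
\begin{equation}\label{e:edge}
x_e\in X_v\quad\text{and}\quad f(x_e)\in X_w,
\end{equation}
where $v,w$ are the endpoints of $e$ in some order.

For a $1$-periodic holomorphic function $\varphi$ on the strip $|\operatorname{Im}z|<1$, let $\|\varphi\|$ be its supremum norm there. Cauchy's estimate gives $|\varphi'|\le\|\varphi\|$ on $\R$. So if $\varphi$ is real on $\R$ and $\|\varphi\|\le\frac12$, then $\id+\varphi$ is an orientation preserving analytic diffeomorphism of $S^1$.

At each stage we have a map $f=\id+\varphi$, where $\varphi$ is a real trigonometric polynomial with $\|\varphi\|<\frac12$. We also have finitely many \emph{used} edges $e$, with distinct points $x_e$ satisfying \eqref{e:edge}. Let $A$ be the set of these points. We start with $\varphi=0$ and $A=\emptyset$. Put
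\[
p(x)=\prod_{a\in A}\sin^2\pi(x-a),\qquad f_t=f+tp .
\]
Then $f_t=f$ on $A$, and $p>0$ on $S^1\setminus A$. An unused edge $e$ with endpoints $v,w$ can be used by either of two moves, each replacing $f$ by some $f_t$ with $t$ as small as we wish.

\emph{Forth.} Let $x\in X_v\setminus A$. Since $p(x)>0$ and $X_w$ is dense, there are arbitrarily small $t$ with $f_t(x)\in X_w$. Set $x_e=x$.

\emph{Back.} Let $y\in X_v\setminus f(A)$, so that $p(f^{-1}(y))>0$. Take $x\in X_w\setminus A$ close to $f^{-1}(y)$. Then $t=(y-f(x))/p(x)$, computed in a local coordinate at $y$, is arbitrarily small, and $f_t(x)=y$. Set $x_e=x$.

For $k=1,2,\dots$ in turn, make at most three moves to ensure that
\[
e_k\text{ is used},\qquad z_k\in A,\qquad z_k\in f(A).
\]
This is possible because every $X_v$ is infinite and every vertex has an unused edge. In the $n$-th move take $\|tp\|<2^{-n-1}$. Then the functions $\varphi$ converge uniformly on the strip, to a limit of norm at most $\frac12$, and the limit map $f$ is an analytic diffeomorphism. The value at $x_e$ never changes once $e$ is used, so \eqref{e:edge} holds in the limit. Every edge is used, and both the points $x_e$ and their images fill $X$.
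\end{proof}

The next variant is needed only for the Loch Ness monster. Real numbers are read modulo $1$ when they are said to lie in $G$.

\begin{prop}\label{p:lipschitz}
Let $\Gamma$ be a countable graph. There is an orientation preserving bi-Lipschitz homeomorphism $f$ of $S^1$ such that:
\begin{enumerate}
\item some union of components of $\Gamma_f$ is isomorphic to $\Gamma$ with loops added;
\item $f(x)\in[x]$ for all $x$ in a dense open set $U$.
\end{enumerate}
\end{prop}

\begin{proof}
After adding a vertex, we may assume that $\Gamma$ has a vertex $v_0$ with no edges. Choose $X_v$, $X$, $z_k$ and $e_k$ as before.

This time $A$ is a finite disjoint union of closed arcs and of points $x_e$ satisfying \eqref{e:edge}. The map is $f=\id+\varphi$, where $\varphi\colon S^1\to\R$ is continuous. On each arc of $A$, the function $\varphi$ is a constant belonging to $G$. On each gap of $A$, it is affine with slope in $(-\frac12,\frac12)$. We start with $\varphi=0$ and one short arc. Note that $A\ne S^1$ at every stage, by connectedness.

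Let $u\notin A$, let $(x,c)$ be close to $(u,\varphi(u))$, and let $I$ be either $\{x\}$ or a short closed arc centered at $x$. We may add $I$ to $A$, set $\varphi=c$ on $I$, and interpolate affinely on the two new gaps. Indeed, their slopes are close to that of the old gap containing $u$. For $k=1,2,\dots$ in turn, apply this move as follows.
\begin{itemize}
\item If there is an edge $e_k$, with endpoints $v,w$, take $x=u\in X_v\setminus A$ and $c$ with $x+c\in X_w$. Let $I=\{x\}$ and $x_{e_k}=x$.
\item If $z_k\notin A$, take $x=u=z_k$ and $c\in G$, and let $I$ be an arc.
\item If $z_k\notin f(A)$, take $u=f^{-1}(z_k)$, $c\in G$ and $x=z_k-c$, and let $I$ be an arc.
\end{itemize}
In each case $c$ can be chosen arbitrarily close to $\varphi(u)$, and then $x$ is close to $u$.

Values on $A$ never change. They define a $\frac12$-Lipschitz function on the union $A_\infty$ of all the sets $A$. This union contains $X$, so it is dense, and the function extends to a $\frac12$-Lipschitz function $\varphi$ on $S^1$. Then $f=\id+\varphi$ is an orientation preserving bi-Lipschitz homeomorphism.

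We have $X\subset A_\infty\cap f(A_\infty)$. Every $x\in A_\infty$ is either a point $x_e$ or lies in an arc, in which case $f(x)\in[x]$. Hence $f(X)=X$, and every edge $x\in X$ other than the $x_e$ is a loop. This proves (1). The arcs cover the dense set $X_{v_0}$, so the union $U$ of their interiors satisfies (2).
\end{proof}

\section{Realizing the prescribed leaves}\label{s:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{t:1}]
Let $S_0$ be the Cantor tree, which satisfies $(\star)$. By Proposition~\ref{p:cut}, write $S_n\cong S(\Gamma_n)$ for $n\ge0$. Apply Proposition~\ref{p:analytic} to the disjoint union of the $\Gamma_n$. By \eqref{e:leaves}, every $S_n$ is homeomorphic to a leaf of $\FF_f$.

Every circle in $S_0$ separates, so $\Gamma_0$ is a tree. All trees whose vertices have countably infinite degree are isomorphic. It is therefore enough to show that only countably many components of $\Gamma_f$ contain a cycle.

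Consider the words
\[
W=g_kf^{\varepsilon_k}\cdots g_1f^{\varepsilon_1},\qquad k\ge1,\quad g_i\in G,\quad \varepsilon_i=\pm1 .
\]
Call $W$ \emph{reduced} if $g_i$ is nontrivial whenever $i<k$ and $\varepsilon_{i+1}=-\varepsilon_i$. Applying the letters of $W$ successively to a point $x$ traces a path of length $k$ in $\Gamma_f$ from $[x]$ to $[W(x)]$. At a point $y$, the letter $f$ crosses the edge $y$ forwards, the letter $f^{-1}$ crosses the edge $f^{-1}(y)$ backwards, and an element of $G$ stays at the vertex $[y]$. This path has no backtracking exactly when $W$ is reduced. Since $G$ is transitive on each coset, every cycle of $\Gamma_f$ is traced by a reduced word from one of its fixed points.

A tree has no closed path of positive length without backtracking. So no reduced word fixes a point whose coset lies in the copy of $\Gamma_0$. In particular no reduced word is the identity map, and by analyticity each has finitely many fixed points. There are countably many words, and hence only countably many components with a cycle.
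\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:2}]
Condition $(\star\star)$ implies $(\star)$, so Theorem~\ref{t:1} gives a suspension $\FF_f$ with the $S_n$ among its leaves. Over a closed disk $D\subset B_2$ it is the product foliation of $D\times S^1$. Replace this by the product foliation of $H\times S^1$, where $H$ is a one-holed torus. The result $\FF_1$ is a suspension over $B_3$ with the same holonomy group, so it is minimal, hyperbolic and transversely analytic. Each leaf has gained a handle at every lift of $D$. These lifts accumulate at every end, since every point of the leaf is within a bounded distance of one of them. By Lemma~\ref{l:handles}, the leaves $S_n$ keep their topology and the Cantor trees become Cantor trees with handles.

For $\FF_2$, write $S_n\cong S(\Gamma_n)$, apply Proposition~\ref{p:lipschitz} to the disjoint union of the $\Gamma_n$, and let $\FF_2=\FF_f$ for this new $f$. For each $n$, some component of $\Gamma_f$ is $\Gamma_n$ with countably many loops added. By \eqref{e:leaves} and Lemma~\ref{l:handles}, its leaf is homeomorphic to $S_n$. The set
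\[
R=\bigcap_{g\in G}\bigl(g+(U\cap f(U))\bigr)
\]
is residual in $S^1$ and is a union of cosets. Each coset in $R$ is preserved by both $f$ and $f^{-1}$, so it is the only vertex of its component of $\Gamma_f$. By Lemma~\ref{l:handles}(3), all leaves through $R$ are Loch Ness monsters.
\end{proof}

\section{Final comments}\label{s:final}

For analytic suspensions, the restriction to countable families cannot be removed. The holonomy group is countable and each of its nontrivial elements has finitely many fixed points. So all but countably many leaves are copies of one regular covering of the base.

The map in Proposition~\ref{p:lipschitz} is locally a rotation on a dense open set, so it can be $C^1$ only if it is a rotation. Our argument therefore gives $\FF_2$ the same regularity as in \cite{GM2}, and we do not decide whether the Loch Ness case can be made smooth.

\end{document}
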